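\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theo}{Theorem}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remq}[theo]{Remark}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Cyclic singular inner functions]{Cyclicity of singular inner functions for arbitrary non-radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize the singular inner functions that are cyclic in the closure of the polynomials in $L^p(\omega)$, for every finite measure $\omega$ on the disc and every $p>0$, and also for weighted uniform norms. The criterion is an integral test involving only the norms of the point evaluations. For the weights $e^{-\Lambda(\dist(z,E))}$ it becomes explicit, with no regularity conditions on $\Lambda$ or $E$.
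\end{abstract}
\maketitle

\section{Introduction.}

Let $H^\infty$ be the algebra of bounded analytic functions in the unit disc $\DD$, let $m$ be the normalized Lebesgue measure on $\T=\partial\DD$, and let $m_2$ be area measure. For $f\in H^\infty$ we set
\begin{equation}
\|f\|=\Bigl(\int|f|^p\,d\omega\Bigr)^{1/p},\quad 0<p<\infty;\qquad
\|f\|=\sup_\DD w|f|,\quad p=\infty.
\label{norm}
\end{equation}
Here $\omega\ne0$ is any finite positive Borel measure on $\overline\DD$ whose restriction to $\T$ is absolutely continuous, and $w\not\equiv0$ is any non-negative continuous function on $\overline\DD$. We speak of a norm, although $\|\cdot\|$ may be only a quasi-seminorm. Denote by $[f]$ the set of those $g\in H^\infty$ which can be approximated in this norm by polynomial multiples of $f$. We call $f$ \emph{cyclic} (weakly invertible) if $1\in[f]$. We study the cyclicity of the singular inner functions
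$$
S_\mu(z)=\exp\Bigl(-\int_\T\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta)\Bigr),
$$
where $\mu$ is a finite positive singular measure on $\T$. Thus $|S_\mu|=e^{-P\mu}$, where $P\mu$ is the integral against $\mu$ of the Poisson kernel $P_\zeta(z)=(1-|z|^2)/|\zeta-z|^2$. We write $S=S_{\delta_1}$.

Our basic example is the following. Let $E\subset\T$ be a non-empty compact set, and let $\Lambda$ be a positive non-increasing continuous function on $(0,1]$, with $\Lambda(t)=\Lambda(1)$ for $t>1$. The choice
$$
w(z)=e^{-\Lambda(\dist(z,E))},\qquad d\omega=w^p\,dm_2
$$
gives the norms of the Bergman type spaces $\mathcal B^p_{\Lambda,E}$, $0<p\le\infty$. Cyclicity in these spaces is always understood as above; see Remark~\ref{dense} on the density of the polynomials.

The study of the function $S$ in such spaces started with Keldysh \cite{Ke}, Beurling \cite{B1} and Nikolski \cite{Ni}. Removing Nikolski's regularity assumptions, Borichev, El-Fallah and Hanine \cite[Theorems 1 and 2]{BEH} proved that for $E=\T$ and $1\le p\le\infty$, the function $S$ is cyclic exactly when
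\begin{equation}
\int_0\sqrt{\frac{\Lambda(t)}t}\,dt=\infty.
\label{nik}
\end{equation}
For $E=\{1\}$ the condition is $\int_0\Lambda(t)\,dt=\infty$, by Gevorkyan--Shamoyan \cite{GS} and El-Fallah--Kellay--Seip \cite{EKS}. For general $E$ and $p=\infty$, a criterion is given in \cite[Section 6]{BEH} under the assumptions $t\Lambda(t)\to0$ and $t|\Lambda'(t)|=O(\Lambda(t))$.

As for general $\mu$, Korenblum \cite{Ko} and Roberts \cite{Ro} showed that $S_\mu$ is cyclic in the standard Bergman spaces if and only if $\mu$ vanishes on the Beurling--Carleson sets. Wider classes of radial weights are treated in \cite{EKS,Li,BLM}. The papers \cite{LM,M1,M2} deal with measures $\omega$ made of a regular radial part in the disc and a weighted Lebesgue measure on the circle.

In the first part of this paper we solve the problem for all the norms \eqref{norm} and all $\mu$. The answer depends on the norm only through the function
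$$
K(z)=(1-|z|^2)^{1/p}\sup\bigl\{|f(z)|:f\in H^\infty,\ \|f\|\le1\bigr\}\in(0,+\infty],\qquad z\in\DD,
$$
where $1/\infty=0$. For $p=2$, the square of the supremum is the diagonal of the reproducing kernel. Let $\rho(z,a)=|z-a|/|1-\bar az|$ and $\Delta(a,r)=\{z\in\DD:\rho(z,a)<r\}$. For $A\subset\DD$ and measurable $B\subset\DD$ put
$$
A^{[r]}=\bigcup_{a\in A}\Delta(a,r),\qquad
W_B(\zeta)=\int_B\frac{dm_2(z)}{|\zeta-z|^2},\quad\zeta\in\T.
$$

\begin{theo}\label{main}
Let $0<p\le\infty$, and let $\|\cdot\|$ be any of the norms \eqref{norm}. Fix $b>0$ (for instance, $b=1$), and set
$$
A=\bigl\{z\in\DD:K(z)|S_\mu(z)|^b\ge1\bigr\},\qquad\Gamma=A^{[1/2]}.
$$
Then $S_\mu$ is cyclic if and only if
\begin{equation}
\int_\Gamma\frac{dm_2(z)}{|\zeta-z|^2}=\infty\qquad\text{for $\mu$-almost every }\zeta\in\T.
\label{test}
\end{equation}
Moreover, for every $\mu$, the closure of $S_\mu H^\infty$ in $(H^\infty,\|\cdot\|)$ equals $S_{\mu_0}H^\infty$, where $\mu_0$ is the restriction of $\mu$ to the set $\{W_\Gamma<\infty\}$.
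\end{theo}

No symmetry, monotonicity or regularity of the weight is assumed, and the point evaluations need not be bounded. The same method shows that point masses are always the worst case.

\begin{theo}\label{atoms}
For any of the norms \eqref{norm}, if $S_{\delta_\zeta}$ is cyclic for $\mu$-almost every $\zeta$, then $S_\mu$ is cyclic.
\end{theo}

In the second part we return to the spaces $\mathcal B^p_{\Lambda,E}$, where $K$ can be eliminated.

\begin{theo}\label{genE}
Let $0<p\le\infty$, and let $\Lambda$ and $E$ be as above. The function $S_\mu$ is cyclic in $\mathcal B^p_{\Lambda,E}$ if and only if $W_B=\infty$ $\mu$-almost everywhere, where
$$
B=\Bigl\{z\in\DD:P\mu(z)\le\Lambda(\dist(z,E))+\frac1p\log\frac1{1-|z|}\Bigr\}.
$$
\end{theo}

\begin{theo}\label{point}
Let $0<p\le\infty$, let $\Lambda$ and $E$ be as above, $1\in E$, and set
$$
V(t,R)=m\bigl\{\zeta\in\T:\dist(\zeta,E)\le t,\ |1-\zeta|\le R\bigr\}.
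$$
The function $S$ is cyclic in $\mathcal B^p_{\Lambda,E}$ if and only if
\begin{equation}
\int_0^1V\Bigl(t,\sqrt{t/\Lambda(t)}\Bigr)\,|d\Lambda(t)|=\infty.
\label{stielt}
\end{equation}
\end{theo}

For $E=\T$ and $E=\{1\}$, \eqref{stielt} reduces to the two conditions quoted above. For general $E$, Theorem~\ref{point} dispenses with both assumptions made on $\Lambda$ in \cite{BEH}.

Let us indicate the origin of the tools. As in \cite{BEH}, we prove cyclicity by the resolvent transform method of Carleman, Gelfand and Domar (see \cite{Do}), and non-cyclicity by a version of the method of Keldysh. The explicit outer functions of \cite{BEH} are replaced by almost extremal functions for $K$, and the Phragm\'en--Lindel\"of theorem by the minimum principle of Beurling and Dahlberg. An extremal function is known to be large only along some curve. For $p\ge1$ we handle this by Tolsa's theorems on analytic capacity, which were brought into polynomial approximation in the mean by Brennan \cite{Br} and by Aleman, Richter and Sundberg \cite{ARS}. For $p<1$ we prove a substitute for the Hahn--Banach theorem, using Maurey's random sampling argument (see \cite{Pi}). Lowering the exponent of a zero-free function step by step is a device of Shapiro \cite{Sh}.

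Section~\ref{s2} contains the potential theory, and Section~\ref{s3} the resolvent estimate. Theorems~\ref{main} and \ref{atoms} are proved in Section~\ref{s4}, and Theorem~\ref{genE} in Section~\ref{s5}. In Section~\ref{s6} we prove Theorem~\ref{point} and apply our results to the Cantor set.

\section{A minimum principle}
\label{s2}

We write $D(a,r)$ for Euclidean discs. Recall that $\rho$ is a metric. If $\rho(z,a)\le r<1$, then
$$
1-|z|\asymp1-|a|\asymp|1-\bar az|,\qquad|\zeta-z|\asymp|\zeta-a|,\quad\zeta\in\T,
$$
with constants depending on $r$, and $u(z)\le\frac{1+r}{1-r}u(a)$ for positive harmonic $u$ (Harnack's inequality). The functions $W_B$ are lower semicontinuous by Fatou's lemma.

\begin{lem}\label{cover}
Let $0<r,s<1$ and $c>0$. If $m_2(B\cap\Delta(a,s))\ge c(1-|a|)^2$ for every $a\in A$, then $W_{A^{[r]}}\le C(r,s,c)W_B$. In particular, $W_{A^{[r]}}\asymp W_{A^{[s]}}$.
\end{lem}

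\begin{proof}
Let $\{a_j\}$ be a maximal subset of $A$ with $\rho(a_i,a_j)\ge1/2$, $i\ne j$. For some $r'=r'(r)<1$, the discs $\Delta(a_j,r')$ cover $A^{[r]}$. The discs $\Delta(a_j,s)$ have bounded overlap. Hence
\[
W_{A^{[r]}}(\zeta)\lesssim\sum_j\frac{(1-|a_j|)^2}{|\zeta-a_j|^2}\lesssim W_B(\zeta).\qedhere
\]
\end{proof}

We use the following theorem of Beurling \cite{B2} and Dahlberg \cite{Da}; see also \cite{Ai}. \emph{If $B\subset\DD$ is open and $W_B(\zeta)=\infty$, then $B$ is not minimally thin at $\zeta$, that is, $R^B_{P_\zeta}=P_\zeta$.} Here $R^B_u$ is the infimum of the non-negative superharmonic functions in $\DD$ that majorize $u$ on $B$.

\begin{proposition}\label{minp}
Let $B\subset\DD$ be open, and let $\nu$ be a finite positive measure on $\T$ such that $W_B=\infty$ $\nu$-almost everywhere. If $v\ge0$ is superharmonic in $\DD$ and $v\ge P\nu$ on $B$, then $v\ge P\nu$ in $\DD$.
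\end{proposition}

\begin{proof}
Let $z\in\DD$, and let $\delta_z^B$ be the balayage of $\delta_z$ onto $B$. Then $R^B_u(z)=\int u\,d\delta^B_z$ for all non-negative superharmonic $u$ (see \cite[Chapter 1.X]{Doob}). By Fubini's theorem,
\[
v(z)\ge R^B_{P\nu}(z)=\int R^B_{P_\zeta}(z)\,d\nu(\zeta)=P\nu(z).\qedhere
\]
\end{proof}

The converse statement that we need is elementary.

\begin{lem}\label{major}
If $\int W_{A^{[1/2]}}\,d\nu<\infty$, then there is a non-negative $\chi\in L^1(\T)$ such that $P\nu\le P\chi$ on $A^{[1/4]}$.
\end{lem}

\begin{proof}
Set
$$
\chi(\xi)=C\int_{A^{[1/2]}}P_\xi(z)\frac{P\nu(z)}{1-|z|^2}\,dm_2(z).
$$
Then $\int\chi\,dm=C\int W_{A^{[1/2]}}\,d\nu<\infty$. Next,
$$
\int_\T P_\xi(z)P_\xi(\lambda)\,dm(\xi)=\frac{1-|z\lambda|^2}{|1-\bar z\lambda|^2}\ge\frac{1-|z|^2}{|1-\bar z\lambda|^2}.
$$
If $\lambda\in A^{[1/4]}$, then $\Delta(\lambda,1/4)\subset A^{[1/2]}$. For large $C$, Harnack's inequality gives
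\[
P\chi(\lambda)\ge C\int_{\Delta(\lambda,1/4)}\frac{P\nu(z)}{|1-\bar z\lambda|^2}\,dm_2(z)\ge P\nu(\lambda).\qedhere
\]
\end{proof}

\section{Auxiliary estimates}
\label{s3}

Given $a\in\DD$, we write $d=1-|a|$ and
$$
\beta_a(z)=\frac{1-|a|^2}{1-\bar az},
$$
so that $\beta_a(a)=1$ and $|\beta_a|\le2$ on $\overline\DD$. With a finite positive measure $\eta$ on $\overline\DD$ we associate the functions
$$
H_\eta(\lambda)=1+\int\frac{1+\bar z\lambda}{1-\bar z\lambda}\,d\eta(z),\qquad
U_\eta(\lambda)=\Re H_\eta(\lambda)=1+\int\frac{1-|z\lambda|^2}{|1-\bar z\lambda|^2}\,d\eta(z).
$$
Since $U_\eta\ge1$, the function $H_\eta$ is outer. Furthermore,
\begin{equation}
\int|\beta_a|^2\,d\eta\le(1-|a|^2)U_\eta(a).
\label{herg}
\end{equation}

The content $M_1(Y)$ of a plane set $Y$ is the infimum of the sums of the radii of open discs covering $Y$. We begin with a standard two-constants estimate.

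\begin{lem}\label{two}
For every $c_0>0$ there is $\theta\in(0,1]$ with the following property. Let $h$ be analytic in $\DD$, let $|h|\le1$ on $\Delta(a,3/4)$, and let $0<\eps\le1$. If the set
$$
Y=\{\lambda:|\lambda-a|\le d/4,\ |h(\lambda)|\le\eps\}
$$
satisfies $M_1(Y)\ge c_0d$, then $|h|\le\eps^\theta$ on $\Delta(a,1/2)$.
\end{lem}

\begin{proof}
By Frostman's lemma, the compact set $Y\subset\Delta(a,1/2)$ carries a probability measure that gives mass at most $Cr/d$ to every disc of radius $r$. Let $u$ be its Green potential in $\Delta(a,3/4)$. The Green function is at most $\log(Cd/|z-\lambda|)$, and it is bounded away from zero for $z,\lambda\in\Delta(a,1/2)$. Thus $u\le C_1$ everywhere and $u\ge c_1>0$ on $\Delta(a,1/2)$, with constants depending only on $c_0$. By the maximum principle in $\Delta(a,3/4)\setminus Y$, we have $\log|h|\le C_1^{-1}u\log\eps$ there. The same holds on $Y$, and we take $\theta=c_1/C_1$.
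\end{proof}

For a finite complex measure $\sigma$ of total variation $\|\sigma\|$, let
$$
\mathcal C_*\sigma(\lambda)=\sup_{r>0}\Bigl|\int_{|z-\lambda|>r}\frac{d\sigma(z)}{z-\lambda}\Bigr|.
$$
Let $\gamma$ denote analytic capacity, defined for general sets as the supremum over compact subsets. Classically, $\gamma\le M_1$, and $\gamma(L)\ge\frac14\operatorname{diam}L$ for every continuum $L$. By Tolsa's theorem \cite{T1} and \cite[Proposition 4.16]{T2}, there is an absolute constant $C$ such that
\begin{equation}
\gamma\Bigl(\bigcup_jY_j\Bigr)\le C\sum_j\gamma(Y_j),\qquad
\gamma\bigl(\{\mathcal C_*\sigma>t\}\bigr)\le C\frac{\|\sigma\|}t,
\label{tolsa}
\end{equation}
for all Borel sets $Y_j$ and all $t>0$.

\begin{lem}\label{curve}
There are absolute constants $c_0,C_0>0$ with the following property. Let $f\in H^\infty$, $|f(a)|>T>0$, let $\sigma_1,\sigma_2$ be finite complex measures on $\overline\DD$, and let $Z$ be a countable set. Then the set $Y$ of all $\lambda\in D(a,d/4)\setminus Z$ such that
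$$
|f(\lambda)|>T,\qquad\mathcal C_*\sigma_j(\lambda)\le C_0\|\sigma_j\|/d,\quad j=1,2,
$$
satisfies $M_1(Y)\ge c_0d$.
\end{lem}

\begin{proof}
By the maximum principle, the component of $\{|f|>T\}\cap D(a,d/4)$ containing $a$ is not contained in $D(a,d/5)$. Hence it contains a polygonal arc $L$ of diameter at least $d/5$. Almost every translate of $L$ misses $Z$, so we may assume that $L\cap Z=\emptyset$. Now $L$ is covered by $Y$ and the two sets $\{\mathcal C_*\sigma_j>C_0\|\sigma_j\|/d\}$. By \eqref{tolsa},
$$
d/20\le\gamma(L)\le CM_1(Y)+2C^2d/C_0,
$$
and it suffices to take $C_0$ large.
\end{proof}

The next lemma provides linear functionals when $p<1$.

\begin{lem}\label{sep}
Let $0<p<1$, let $\Theta$ be inner, and let $g_*\in H^\infty\setminus[\Theta]$. There is $\psi\in L^2(\omega)$ such that the functional $\ell(g)=\int g\psi\,d\omega$ vanishes on $\Theta H^\infty$, $\ell(g_*)\ne0$, and
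\begin{equation}
|\ell(g)|\le t^{p-1}\|g\|^p+t\int|\tilde g|^2\,d\omega
\label{quad}
\end{equation}
whenever $t>0$, $g,\tilde g\in H^\infty$, and $g-\tilde g\in\Theta H^\infty$.
\end{lem}

\begin{proof}
Let $\|\cdot\|_2$ be the norm of $L^2(\omega)$, and let $N(g)=\inf_{F\in H^\infty}\|g-F\Theta\|^p$. The function $N$ is subadditive and $N(g)\le C\|g\|_2^p$. The Fej\'er means of $F$ converge to $F$ boundedly $\omega$-almost everywhere, so $N(g_*)>0$. Define
$$
Q(g)=\inf\sum_j\alpha_j\bigl(N(g_j)+\|g_j\|_2^2\bigr),
$$
where the infimum is over all finite representations $g=\sum_j\alpha_jg_j$ with $\alpha_j>0$, $g_j\in H^\infty$. This function is subadditive, positively homogeneous, and invariant under unimodular scalars. Thus it is a seminorm on $H^\infty$. We claim that
\begin{equation}
N(g)\le Q(g)+CQ(g)^{p/2}.
\label{maurey}
\end{equation}
Take a representation of $g$. After splitting its terms, we have $\alpha_j\le1$. Let $\xi_j$ be independent random variables with values in $\{0,1\}$ and means $\alpha_j$, and let $X=\sum_j\xi_jg_j$. Then
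$$
\mathbb EN(X)\le\sum_j\alpha_jN(g_j),\qquad
\mathbb E\|X-g\|_2^2\le\sum_j\alpha_j\|g_j\|_2^2.
$$
Since $N(g)\le N(X)+C\|X-g\|_2^p$, we obtain \eqref{maurey} by taking expectations.

Therefore $Q(g_*)>0$, and there is a linear functional $\ell$ with $|\ell|\le Q$ and $\ell(g_*)\ne0$. The representation $g=t^{-1}(tg)$ gives
$$
|\ell(g)|\le t^{p-1}N(g)+t\|g\|_2^2,\qquad t>0.
$$
Letting $t\to0$, we see that $\ell$ vanishes on $\Theta H^\infty$. The same inequality applied to $\tilde g$ now gives \eqref{quad}. Finally, optimizing in $t$ we get $|\ell(g)|\le C\|g\|_2$, so $\ell$ has the required form.
\end{proof}

We come to the main estimate. For the uniform norm we shall need the condition
\begin{equation}
p<\infty,\qquad\text{or}\qquad p=\infty\text{ and }w=0\text{ on }\supp\mu.
\label{supp}
\end{equation}

\begin{proposition}\label{key}
There is $c_p\in(0,1)$, depending only on $p$, with the following property. Suppose that \eqref{supp} holds, $0<s<1$, and $S_\mu^{1-s}\notin[S_\mu]$. Then there exists $h\in H^\infty\setminus S_\mu^sH^\infty$ such that $|h|\le1$ in $\DD$ and
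\begin{equation}
\log\frac1{|h(z)|}\ge c_p\min\bigl(\log K(a),P\mu(a)\bigr),\qquad a\in\DD,\ z\in\Delta(a,1/2).
\label{keyest}
\end{equation}
\end{proposition}

\begin{proof}
Put $\Theta=S_\mu$. All constants below depend only on $p$.
\smallskip

{\bf Step 1: the functional.} We choose a finite measure $\sigma$ on $\overline\DD$, absolutely continuous on $\T$, such that $\ell(g)=\int g\,d\sigma$ satisfies
$$
\ell(z^n\Theta)=0,\quad n\ge0,\qquad\ell(\Theta^{1-s})\ne0.
$$
For $p<1$, take $\sigma=\psi\omega$ from Lemma~\ref{sep}. For $1\le p<\infty$, the Hahn--Banach theorem gives $\sigma=\psi\omega$ with $\psi$ in the unit ball of $L^{p'}(\omega)$, $1/p+1/p'=1$.

For $p=\infty$, the functions $wz^n\Theta$ and $w\Theta^{1-s}$ are continuous on $\overline\DD$ by \eqref{supp}. The Hahn--Banach theorem in $C(\overline\DD)$ gives $\sigma=w\tau$ with a finite measure $\tau$, and $|\sigma|(\supp\mu)=0$. The measure
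$$
\Theta\,d\sigma|_\T(\xi)+\Bigl(\int_\DD P_\xi\Theta\,d\sigma\Bigr)dm(\xi)
$$
annihilates the polynomials. By the F. and M. Riesz theorem it is absolutely continuous, and hence so is $\sigma|_\T$.

In all cases, the Poisson formula yields $k\in L^1(\T)$ such that $\ell(g)=\int_\T gk\,dm$ for $g\in H^\infty$. Since $\ell(z^n\Theta)=0$, we have
$$
\Theta k=zh_0,\qquad h_0\in H^1.
$$
Since $\ell(\Theta^{1-s})\ne0$, the inner function $\Theta^s$ does not divide $h_0$.

Let $\eta$ be the sum of $|k|m+|\sigma|$ and the following measure: $\omega$ if $p\le1$, $|\psi|^{p'}\omega$ if $1<p<\infty$, and $|\tau|$ if $p=\infty$. Put $U=U_\eta$. Then $|h_0|\le P|k|\le U$ in $\DD$.
\smallskip

{\bf Step 2: the resolvent identity.} Fix $a\in\DD$ such that $M=\min(\log K(a),P\mu(a))>0$, and put $\eps=e^{-M/2}$. By the definition of $K$ there is $f\in H^\infty$ with
$$
\|f\|\le(2d)^{1/p},\qquad|f(a)|>1/\eps.
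$$
Let $\beta=\beta_a^{2/\min(p,1)}$, so that $|\beta|+|\beta|^2\le C|\beta_a|^2$. For $\lambda\in D(a,d/4)$ we have $|\beta(\lambda)|\ge c$ and, by Harnack's inequality, $|\Theta(\lambda)|\le\eps$. If also $f(\lambda)\ne0$, we consider the bounded analytic function
$$
g_\lambda(z)=\frac{\beta(z)}{z-\lambda}\Bigl(\frac{f(z)}{f(\lambda)}\Theta(z)-\Theta(\lambda)\Bigr).
$$
The Cauchy formula for $\beta fh_0\in H^1$ gives
$$
\ell(g_\lambda)=\beta(\lambda)h_0(\lambda)-\Theta(\lambda)\int_\T\frac{\beta(z)k(z)}{z-\lambda}\,dm(z).
$$
By \eqref{herg}, the last integral is at most $CU(a)$ in modulus. Hence
\begin{equation}
|h_0(\lambda)|\le C|\ell(g_\lambda)|+C\eps U(a).
\label{res}
\end{equation}

{\bf Step 3: the estimate of $\ell(g_\lambda)$.} Let $\alpha=1$ for $p\ge1$, and $\alpha=p/(2-p)$ for $p<1$. We show that
\begin{equation}
|\ell(g_\lambda)|\le C\eps^\alpha U(a)
\label{small}
\end{equation}
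for all $\lambda$ in a subset of $D(a,d/4)$ of content at least $cd$.
\smallskip

{\it Case 1: $p\ge1$.} Let $\sigma_1=\beta f\Theta\sigma$ and $\sigma_2=\beta\sigma$. By \eqref{herg}, $\|\sigma_2\|\le2dU(a)$. Also $\|\sigma_1\|\le CdU(a)$. Indeed, for $p=1$ we have $\|\sigma_1\|\le4\|f\|$, for $p=\infty$ we have $\|\sigma_1\|\le\int|\beta_a|^2\,d|\tau|$, and otherwise
$$
\|\sigma_1\|\le\|f\|\Bigl(\int|\beta_a|^{2p'}|\psi|^{p'}d\omega\Bigr)^{1/p'}\le Cd^{1/p}\bigl(dU(a)\bigr)^{1/p'}.
$$
If $\lambda$ is not an atom of $\sigma$, then $\ell(g_\lambda)=\lim_{r\to0}\int_{|z-\lambda|>r}g_\lambda\,d\sigma$, whence
$$
|\ell(g_\lambda)|\le\frac{\mathcal C_*\sigma_1(\lambda)}{|f(\lambda)|}+|\Theta(\lambda)|\,\mathcal C_*\sigma_2(\lambda).
$$
It remains to apply Lemma~\ref{curve} with $T=1/\eps$ and with $Z$ the set of atoms of $\sigma$.
\smallskip

{\it Case 2: $p<1$.} The measure $\omega_a=(1+|f|^p)|\beta_a|^2\omega$ has mass at most $CdU(a)$. Therefore the function
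$$
I(r)=\int\frac{d\omega_a(z)}{\bigl||z-a|-r\bigr|^p}
$$
satisfies $\int_0^{d/4}I(r)\,dr\le Cd^{2-p}U(a)$. Thus $I(r)\le Cd^{1-p}U(a)$ on a subset of $(0,d/4)$ of length at least $d/8$. For each $r$ in this subset choose $\lambda$ with $|\lambda-a|=r$ and $|f(\lambda)|\ge|f(a)|$. Since $\lambda\mapsto|\lambda-a|$ does not increase distances, the chosen points form a set of content at least $d/16$. At these points,
$$
\|g_\lambda\|^p\le\eps^pI(r)\le C\eps^pd^{1-p}U(a).
$$
Put $\tilde g=\beta\cdot(\Theta-\Theta(\lambda))/(z-\lambda)$. Then $g_\lambda-\tilde g\in\Theta H^\infty$ and $|\tilde g|\le C|\beta|/d$, so that $\int|\tilde g|^2d\omega\le CU(a)/d$. Now \eqref{quad} with $t=d\eps^\alpha$ gives \eqref{small}, because $p+(p-1)\alpha=\alpha$.
\smallskip

{\bf Step 4.} By Harnack's inequality, $|h_0|\le7U(a)$ on $\Delta(a,3/4)$. In view of \eqref{res} and \eqref{small}, Lemma~\ref{two} applies to $h_0/(CU(a))$. It gives
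$$
|h_0(z)|\le CU(a)\eps^{\alpha\theta}\le C_1|H_\eta(z)|e^{-\alpha\theta M/2},\qquad z\in\Delta(a,1/2),
$$
where $C_1\ge1$ does not depend on $a$. Take $h=h_0/(C_1H_\eta)$ and $c_p=\alpha\theta/2$. Then $|h|\le1$, so \eqref{keyest} also holds at those $a$ where $M\le0$. Finally, $h$ and $h_0$ have the same inner factor.
\end{proof}

\section{Proofs of Theorems~\ref{main} and \ref{atoms}}
\label{s4}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume \eqref{test}. We first check \eqref{supp}. Let $p=\infty$, $\zeta_0\in\T$, and $w(\zeta_0)>0$. Then $K\le1/w$ is bounded near $\zeta_0$. By the definition of $\Gamma$ and Harnack's inequality, $P\mu$ is bounded on $\Gamma\cap D$ for some disc $D$ centered at $\zeta_0$. Furthermore, $W_{\Gamma\cap D}=\infty$ $\mu$-almost everywhere on $D\cap\T$. Proposition~\ref{minp} with a constant $v$ shows that $P(\mu|_D)$ is bounded. As $\mu$ is singular, $\mu(D)=0$, and \eqref{supp} follows.

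Let $s=c_p\min(b,1)/3$. Suppose that $S_\mu^{1-s}\notin[S_\mu]$, and take $h$ from Proposition~\ref{key}. On $A$ we have $\log K\ge bP\mu$. Hence \eqref{keyest} and Harnack's inequality give
$$
\log\frac1{|h|}\ge sP\mu\qquad\text{on }\Gamma.
$$
By Proposition~\ref{minp}, this inequality holds throughout $\DD$. Then $h\in S_\mu^sH^\infty$, a contradiction. Thus $S_\mu^{1-s}\in[S_\mu]$.

Decreasing the measure can only enlarge $\Gamma$. Therefore the same argument, with the same $s$, applies to $t\mu$ for $0<t\le1$. Since $g\in[f]$ implies $[g]\subset[f]$, we obtain
$$
S_\mu^{(1-s)^n}\in[S_\mu],\qquad n\ge1.
$$
As $t\to0$, the functions $S_\mu^t$ tend to $1$ boundedly, almost everywhere on $\T$, and uniformly on compact subsets of $\overline\DD\setminus\supp\mu$. By \eqref{supp}, $\|S_\mu^t-1\|\to0$. Hence $S_\mu$ is cyclic.

Now let $\mu$ be arbitrary, and let $J$ be the closure of $S_\mu H^\infty$. The measure $\mu-\mu_0$ satisfies \eqref{test} with its own, larger, set $\Gamma$. Hence $S_{\mu-\mu_0}$ is cyclic, and $S_{\mu_0}H^\infty\subset J$. We prove the opposite inclusion, which also gives the necessity of \eqref{test}.

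Let $g\in J$, $g\ne0$, $|g|\le1$, and let $g_n=F_nS_\mu\to g$ with $F_n\in H^\infty$. For $p<\infty$ put $G_n=(H_{\eta_n})^{1/p}$, where $\eta_n=|g_n|^p\omega$. For $p=\infty$ let $G_n$ be the constant $1+\|g_n\|$. Then $|G_n|\ge1$, and
\begin{equation}
|g_n(a)|\le K(a)|G_n(a)|,\qquad a\in\DD.
\label{eval}
\end{equation}
For $p<\infty$, this follows from \eqref{herg} and the definition of $K$ applied to $g_n\beta_a^{2/p}$. The values $H_{\eta_n}(0)$ are bounded and $\Re H_{\eta_n}\ge1$. Thus, passing to a subsequence, we have in either case $G_n\to G$ locally uniformly, where $G$ is outer and $|G|\ge1$.

Fix $L<\infty$, and let $\nu$ be the restriction of $\mu$ to $\{W_\Gamma\le L\}$. Take $\chi$ from Lemma~\ref{major} and set $u=P\chi+P(\mu-\nu)$. Then $u\ge0$, and $u\ge P\mu$ on $A^{[1/4]}$. The function
$$
u_n=\log|F_n/G_n|-(b+1)u
$$
is subharmonic and bounded above. By \eqref{eval} and the definition of $A$,
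$$
u_n\le(b+1)(P\mu-u)\qquad\text{on }\DD\setminus A.
$$
Define $v_n=\max(u_n,0)$ on $\DD\setminus A$, and $v_n=0$ on $A$. Then $v_n=0$ on the open set $A^{[1/4]}$, which contains the closure of $A$ in $\DD$. Hence $v_n$ is a bounded subharmonic function in $\DD$, and $0\le v_n\le(b+1)P\mu$. Since $\mu$ is singular, the radial limits of $v_n$ vanish almost everywhere. Its circular means therefore tend to zero, and $v_n\equiv0$. This means that
$$
\log|g_n|\le\log|G_n|+(b+1)u-P\mu\qquad\text{on }\DD\setminus A.
$$
On $\DD\setminus A$ we have $K<\infty$, so $g_n\to g$ pointwise there. Thus
$$
\log|g|\le\log|G|+(b+1)u-P\mu
$$
on $\DD\setminus A$. The same is true on $A$, where the right-hand side is non-negative. In other words,
$$
|g|\,|S_{\mu-\nu}|^b\le|G|e^{(b+1)P\chi}\,|S_\nu|\qquad\text{in }\DD,
$$
and $|G|e^{(b+1)P\chi}$ is the modulus of an outer function. Consequently, $S_\nu$ divides $gS_{\mu-\nu}^b$. The measures $\nu$ and $\mu-\nu$ are mutually singular, so $S_\nu$ divides $g$. Letting $L\to\infty$, we get $g\in S_{\mu_0}H^\infty$.
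\end{proof}

\begin{proof}[Proof of Theorem~\ref{atoms}]
If $p=\infty$ and $S_{\delta_\zeta}$ is cyclic, then $w(\zeta)=0$, by Theorem~\ref{main} and the first paragraph of its proof. Hence \eqref{supp} holds. Let $c=c_p/4$ and $s=c/(1+\mu(\T))$. Suppose that $S_\mu^{1-s}\notin[S_\mu]$, take $h$ from Proposition~\ref{key}, and put
$$
v=\log\frac1{|h|},\qquad B=\{v>cP\mu\},\qquad B_\zeta=\{v>cP_\zeta\}.
$$
By \eqref{keyest} and Harnack's inequality, the set $\Gamma$ corresponding to $\delta_\zeta$ and $b=1$ is contained in $B\cup B_\zeta$. Let $T=\{W_B=\infty\}$. By Theorem~\ref{main}, $W_{B_\zeta}(\zeta)=\infty$ for $\mu$-almost every $\zeta\notin T$. Proposition~\ref{minp} now shows that the singular measure of $h$ majorizes $c\mu|_T$ and has an atom of mass at least $c$ at $\mu$-almost every $\zeta\notin T$. It therefore majorizes $s\mu$, a contradiction. The same $s$ works for $t\mu$, $0<t\le1$, and we conclude by iteration as before.
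\end{proof}

\section{Point evaluations for general $E$}
\label{s5}

From now on $\|\cdot\|$ is the norm of $\mathcal B^p_{\Lambda,E}$, and
$$
\varphi(z)=\Lambda(\dist(z,E)),\qquad\Phi(z)=\varphi(z)+\frac1p\log\frac1{1-|z|}.
$$
To avoid regularity assumptions on $\Lambda$, we compare $\log K$ and $\Phi$ at neighboring points.

\begin{lem}\label{comp}
There are constants $r_0<1$ and $C=C(p)$ such that for every $a\in\DD$:
\begin{enumerate}
\item[(a)] $\log K(a)\le\sup_{\Delta(a,1/2)}\Phi+C$;
\item[(b)] there is $a'\in\Delta(a,r_0)$ such that $\log K(a')\ge\frac14\Phi(a)-C$, and $\Phi\ge\Phi(a)$ on the disc $D(a',(1-|a'|)/2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is clear for $p=\infty$. For $p<\infty$ it follows from the mean value inequality for $|f|^p$ on $D(a,d/4)$, where $d=1-|a|$.

To prove (b), we first find $\xi\in\T$ such that
\begin{equation}
|\xi-a|\le5d,\qquad\varphi\ge\varphi(a)\quad\text{on }\DD\cap D(\xi,d).
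\label{geom}
\end{equation}
Let $R=\dist(a,E)=|a-\zeta|$ with $\zeta\in E$; then $R\ge d$. If $R>1$, then $\varphi(a)=\min\varphi$, and we take a point of $\T$ nearest to $a$. If $R\le4d$, we take $\xi=\zeta$. Let $4d<R\le1$ and $a^*=a/|a|$. Then $R-d\le|a^*-\zeta|\le R+d\le5/4$. On the shorter arc from $\zeta$ to $a^*$, the derivative of the distance to $\zeta$ with respect to arc length exceeds $1/2$. Hence this arc contains a point $\xi$ with $|\xi-\zeta|=R-d$ and $|\xi-a^*|\le4d$. Since $D(\xi,d)\subset D(\zeta,R)$, we obtain \eqref{geom}.

Next, set
$$
q(z)=\frac{30}d\cdot\frac{\xi-z}{\xi+z},\qquad
g=\frac1{1+q}-\frac2{7+q},\qquad a'=\frac{30-d}{30+d}\,\xi.
$$
Since $\Re q>0$ in $\DD$, we have $g\in H^\infty$ and $\Re g\le1$. Also $q(a')=1$ and $g(a')=1/4$. If $|z-\xi|\ge d$, then $|1+q|\ge15$, so $|7+q|\le\frac75|1+q|$ and
$$
\Re g=\frac{1+\Re q}{|1+q|^2}-\frac{2(7+\Re q)}{|7+q|^2}\le0.
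$$
By \eqref{geom}, the function $f=e^{\varphi(a)g}$ satisfies $|f|\le e^\varphi$ in $\DD$, and $f(a')=e^{\varphi(a)/4}$.

We have $2d/31\le1-|a'|\le d/15$ and $|a-a'|\le6d$. Hence $\rho(a,a')<r_0$ for an absolute $r_0<1$. For $p=\infty$, the function $f$ gives the lower bound for $K(a')$. For $p<\infty$ we use $f\beta_{a'}^{4/p}$ instead, noting that
$$
\|f\beta_{a'}^{4/p}\|^p\le\int_\DD|\beta_{a'}|^4\,dm_2=\pi(1-|a'|^2)^2.
$$
Finally, $D(a',(1-|a'|)/2)\subset\DD\cap D(\xi,d)$, and on the latter set $\varphi\ge\varphi(a)$ and $1-|z|\le d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{genE}]
Here $B=\{P\mu\le\Phi\}$. For $b>0$ and $b'\in\mathbb R$ put
$$
A(b,b')=\{\log K\ge bP\mu+b'\}.
$$
Multiplying the norm by $e^{b'}$ replaces $K$ by $e^{-b'}K$ and does not affect cyclicity. Thus Theorem~\ref{main} holds with $A=A(b,b')$, for any $b$ and $b'$.

If $a\in B$, then $a'\in A(b,-C)$ for a small absolute $b$, by Lemma~\ref{comp}(b) and Harnack's inequality. Hence $B\subset A(b,-C)^{[r_0]}$. By Lemma~\ref{cover} and Theorem~\ref{main}, if $W_B=\infty$ $\mu$-almost everywhere, then $S_\mu$ is cyclic.

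Conversely, let $b$ be large and $a\in A(b,C)$. By Lemma~\ref{comp}(a), there is $a_1$ with $\rho(a,a_1)\le1/2$ and $\Phi(a_1)\ge bP\mu(a)$. By Lemma~\ref{comp}(b) and Harnack's inequality, the disc $D(a_1',(1-|a_1'|)/2)$ lies in $B$. Lemma~\ref{cover} gives $W_{A(b,C)^{[1/2]}}\lesssim W_B$. Hence, if $S_\mu$ is cyclic, then $W_B=\infty$ $\mu$-almost everywhere.
\end{proof}

\section{General $E$: the one point mass and the Cantor set}
\label{s6}

We need a doubling property of $V$. If $1\in E$, $L\ge1$ and $0<t\le1$, then
\begin{equation}
V(Lt,R)\le C_L\,V(t,(L+2)R).
\label{doub}
\end{equation}
Indeed, for $R\le t$ we have $V(Lt,R)=V(t,R)$. For $R>t$, let $n$ be the cardinality of a maximal $t$-separated subset of $\{\zeta\in E:|1-\zeta|\le(L+1)R\}$. Then $V(Lt,R)\lesssim Lnt$ and $V(t,(L+2)R)\gtrsim nt$.

\begin{proof}[Proof of Theorem~\ref{point}]
We use the coordinates $x+iy=(1+z)/(1-z)$, in which
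$$
P_1(z)=x,\qquad1-|z|^2=\frac{4x}{(1+x)^2+y^2},\qquad
\frac{dm_2(z)}{|1-z|^2}=\frac{dx\,dy}{(1+x)^2+y^2}.
$$
Each strip $0<x<x_0$ has finite mass with respect to the last measure.

For $c>0$ let $B_c=\{cx\le\varphi\}$ and $\mathcal W(c)=W_{B_c}(1)$. By Theorem~\ref{genE}, $\mathcal W(c)=\infty$ if and only if $S^c$ is cyclic for $p=\infty$. Since $b$ is arbitrary in Theorem~\ref{main}, this property does not depend on $c$. For $p<\infty$ we have
$$
B_1\subset\{x\le\Phi\}\subset B_{1/2}\cup\{1-|z|\le e^{-px/2}\}.
$$
On the last set, $(1+x)^2+y^2\ge2xe^{px/2}$, so its mass is finite. Thus, for every $p$, the function $S$ is cyclic if and only if $\mathcal W(c)=\infty$ for some, or all, $c$.

If $\Lambda$ is bounded, then $\mathcal W(1)$ and the integral in \eqref{stielt} are both finite. Otherwise, put $\tau(x)=\max\{t\le1:\Lambda(t)\ge x\}$ for $x>\Lambda(1)$. The integral in \eqref{stielt} equals
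$$
\mathcal I=\int_{\Lambda(1)}^\infty V\Bigl(\tau(x),\sqrt{\tau(x)/x}\Bigr)\,dx.
$$

{\bf Case 1:} $x_n\tau(x_n)\ge\eps>0$ for some sequence $x_n\to\infty$. Since $V(t,R)\gtrsim\min(t,R)$, each interval $(x_n/2,x_n)$ contributes at least a fixed positive amount to $\mathcal I$. Hence $\mathcal I=\infty$. Put $t_n=\tau(x_n)$, so that $t_n\to0$. On the disc $D(1-t_n/2,t_n/4)$ we have $\varphi\ge x_n\ge\eps/t_n$ and $P_1\le8/t_n$. These discs lie in $B_{\eps/8}$, and $\mathcal W(\eps/8)=\infty$.
\smallskip

{\bf Case 2:} $x\tau(x)\to0$ as $x\to\infty$. For large $x$, the point $z$ belongs to $B_c$ if and only if $\dist(z,E)\le\tau$, where $\tau=\tau(cx)$. This forces $|y|\ge x$, because otherwise $1-|z|\gtrsim1/x$. Let $\zeta=(iy-1)/(iy+1)\in\T$. For $|y|\ge x\ge1$ we have $|z-\zeta|\asymp1-|z|\asymp x|1-\zeta|^2$, and hence
$$
\dist(z,E)\asymp\dist(\zeta,E)+x|1-\zeta|^2,\qquad\frac{dy}{(1+x)^2+y^2}\asymp dm(\zeta),
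$$
with absolute constants. For large $x$, the inequality $x|1-\zeta|^2\le\tau$ also forces $|y|\ge x$. Using \eqref{doub}, we obtain an absolute constant $C_1$ such that, for large $x$,
$$
\frac1{C_1}V\Bigl(\tau,\sqrt{\frac\tau{C_1x}}\Bigr)\le
\int_{\{y:\,z\in B_c\}}\frac{dy}{(1+x)^2+y^2}\le
C_1V\Bigl(\tau,\sqrt{\frac{C_1\tau}x}\Bigr).
$$
Integrating in $x$, we see that $\mathcal I=\infty$ implies $\mathcal W(C_1)=\infty$, and that $\mathcal W(1/C_1)=\infty$ implies $\mathcal I=\infty$.
\end{proof}

\begin{remq}\label{reg}
Suppose that $V(t,R)\asymp t^{1-\kappa}R^\kappa$ for $t\le R\le1$, where $0\le\kappa\le1$. Then \eqref{stielt} is equivalent to
\begin{equation}
\int_0\frac{\Lambda(t)^{1-\kappa/2}}{t^{\kappa/2}}\,dt=\infty.
\label{kap}
\end{equation}
Indeed, if $t\Lambda(t)\not\to0$, then both integrals diverge. Otherwise \eqref{stielt} says that $\int_0t^{1-\kappa/2}\,|d(\Lambda^{1-\kappa/2})|=\infty$, and we apply Fubini's theorem. For $E=\T$ ($\kappa=1$) we recover \eqref{nik}, and for $E=\{1\}$ ($\kappa=0$) the Gevorkyan--Shamoyan condition.
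\end{remq}

We now turn to the ternary Cantor set $F\subset[0,1]$, of dimension $\kappa=\log2/\log3$. Part (a) below was obtained in \cite{BEH} for $p=\infty$ and $\Lambda(t)=t^{-1}\log^{-\alpha}(1/t)$.

\begin{theo}
Let $E=\{e^{it}:t\in F\}$, and let $\mu$ be the Cantor measure on $E$. Let $0<p\le\infty$, and let $\Lambda$ be any positive non-increasing continuous function. Then, in $\mathcal B^p_{\Lambda,E}$,
\begin{enumerate}
\item[(a)] $S$ is cyclic if and only if \eqref{kap} holds;
\item[(b)] $S_\mu$ is cyclic if and only if $\int_0\Lambda(t)t^{-\kappa}\,dt=\infty$.
\end{enumerate}
\end{theo}

\begin{proof}
We have $\mu(D(\zeta,r))\asymp r^\kappa$ for $\zeta\in E$ and $r\le2$. Hence $V(t,R)\asymp t^{1-\kappa}R^\kappa$ for $t\le R\le2$, and (a) follows from Remark~\ref{reg}. Furthermore,
$$
P\mu(z)\asymp(1-|z|)\dist(z,E)^{\kappa-2}.
$$
Let $B$ be the set in Theorem~\ref{genE}. If $z\in B$ and $t<\dist(z,E)\le2t$, where $t\le1$, then
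$$
1-|z|\lesssim t^{2-\kappa}\bigl(\Lambda(t)+\log(e/t)\bigr).
$$
The arguments of such $z$ lie in a set of length $O(t^{1-\kappa})$. Therefore
$$
\int W_B\,d\mu=\int_B\frac{P\mu(z)}{1-|z|^2}\,dm_2(z)\lesssim
\sum_{t=2^{-n},\ n\ge0}t^{1-\kappa}\bigl(\Lambda(t)+\log(e/t)\bigr).
$$
If the integral in (b) converges, then this sum is finite, and $S_\mu$ is not cyclic.

Suppose that it diverges. Fix $\zeta=e^{i\theta_0}$ with $\theta_0\in F$, and let $t=3^{-n}$, $n\ge1$. The interval of length $3t$ in the construction of $F$ that contains $\theta_0$ has a central gap of length $t$. Let $J_n$ be the middle third of this gap. The intervals $J_n$ are disjoint. For a small $c>0$, the points
$$
(1-y)e^{i\theta},\qquad\theta\in J_n,\quad0<y<c\min\bigl(t,t^{2-\kappa}\Lambda(t)\bigr),
$$
belong to $B\cap D(\zeta,4t)$. Hence $W_B(\zeta)\gtrsim\sum_{t=3^{-n}}\min(1,t^{1-\kappa}\Lambda(t))=\infty$, and $S_\mu$ is cyclic.
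\end{proof}

\begin{remq}\label{dense}
Throughout, cyclicity means that $1\in[f]$, which is also the property established in \cite{BEH}. It is equivalent to generating the whole space whenever the polynomials are dense. For $E=\T$ they are dense, by dilation; if $p=\infty$, one assumes $\Lambda(0^+)=\infty$ and takes the subspace where $wf$ vanishes at the boundary.

For $p<\infty$ they are also dense for every $E$, provided that $\Lambda(t-t^3/4)-\Lambda(t)$ is bounded. This includes all the weights of \cite[Section 6]{BEH}. Indeed, for $\zeta\in\T$,
$$
|z-\zeta|^2-|rz-\zeta|^2=(1-r)\bigl(|z-\zeta|^2-1+r|z|^2\bigr)\le\tfrac14|z-\zeta|^4.
$$
Hence $\varphi(rz)\le\varphi(z)+C$ for $3/4\le r<1$, and the dilations of any $f\in\mathcal B^p_{\Lambda,E}$ converge to $f$. We do not settle the density question for the other pairs $(\Lambda,E)$ when $p<\infty$. For $p=\infty$ and $E\ne\T$, limits of polynomials are continuous up to $\T\setminus E$, so the restriction to the closure of the polynomials is unavoidable.
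\end{remq}

\end{document}
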